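\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[left=3cm,right=3cm,bottom=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\R{{\mathbb R}}
\def\e{\epsilon}
\def\L{{\mathcal L}}
\def\S{{\mathcal S}}
\def\V{{\mathcal V}}
\def\P{{\mathcal P}}
\def\T{{\mathsf T}}
\def\II{{\mathrm{II}}}

\begin{document}

\title[Large data Vlasov systems in negative curvature]{Relaxation of large data solutions for Vlasov systems on negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

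\begin{abstract}
We consider Vlasov systems with a smooth interaction kernel and an external potential on a closed negatively curved manifold of dimension $n$. The data are of arbitrary size and need no regularity. We prove that, in the sense of time averages, the self-consistent field becomes stationary and approaches the set of fields of steady states. For the classical kinetic energy, this holds for every finite free energy perturbation of the equilibria with tails $|p|^{-\alpha}$, where $n<\alpha<n+2$. For the relativistic kinetic energy and $n\ge3$, it holds for generic finite energy data, and along a sequence of times for all finite energy data that are positive at large momenta. No linear stability is assumed. For repulsive interactions, $n\ge3$, and bounded data with small available energy, the field is damped to zero in the same sense. The mechanism is Fermi acceleration: a field that keeps oscillating would give the fast particles more energy than the conservation laws allow.
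\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of confined collisionless many-particle systems whose free motion is uniformly hyperbolic. Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$ with negative sectional curvature. We consider the \emph{Vlasov system on $M$ with an external potential $\Phi$},
\begin{equation}\label{vlasov}
\begin{cases}
\partial_tf+\nabla_ph\cdot\nabla_xf-\nabla_x(\Phi+\phi)\cdot\nabla_pf=0,\\
\phi(t,x)=\int_MK(x,x')\rho(f)(t,x')\,dx',\\
\rho(f)(t,x):=\int_{T_xM}f(t,x,p)\,dp,\\
f(t=0,x,p)=f_0(x,p)\ge0,
\end{cases}
\end{equation}
where $(x,p)\in TM$, and $\nabla_x$, $\nabla_p$ are the horizontal and vertical gradients. The kinetic energy is either \emph{classical}, $h=|p|^2/2$, or \emph{relativistic}, $h=\langle p\rangle-1$ with $\langle p\rangle=(1+|p|^2)^{1/2}$. The potential $\Phi\in C^\infty(M)$ and the symmetric kernel $K\in C^\infty(M\times M)$ have arbitrary sign and size. Without loss of generality $\int\Phi\,dx=0$ and $\int K(x,x')\,dx=0$. Replacing $K$ by the Green function of $\pm\Delta$ gives the \emph{Vlasov--Poisson system}.

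A confined system cannot disperse, and \eqref{vlasov} is reversible. Whether its field nevertheless settles down is a basic question in plasma physics and in galactic dynamics. On the flat torus, Mouhot and Villani \cite{MV11} proved Landau damping for small analytic or Gevrey perturbations of stable homogeneous equilibria; see also \cite{BMM16,FR16}. Regularity is essential there \cite{LZ11,Be21}. So is smallness, since a Galilean boost turns any inhomogeneous steady state into a travelling wave.

Velozo Ruiz and Velozo Ruiz \cite{VV23a} proposed to study collisionless systems whose particle dynamics are \emph{hyperbolic}, with black hole exteriors as a motivation. They proved the stability of vacuum for the Vlasov--Poisson system with the potential $-|x|^2/2$. For that model and related open systems, where almost every particle escapes, see \cite{BVV23,VV23b,HK26,Hu26}. Chaubet, Han-Kwan and Rivi\`ere \cite{CHR24} considered the opposite situation, in which every particle is trapped. They studied \eqref{vlasov} with the classical kinetic energy and $\Phi=0$ on Anosov manifolds. They proved exponential decay of $\phi$ for data that are small in $C^N$ and compactly supported away from $\{p=0\}$.

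We show that in negative curvature, relaxation does not require smallness, regularity, or stability. The self-consistent potential may be large, and the motion of the slow particles may be far from hyperbolic. It is enough that the system contains sufficiently many fast particles.

\subsection{The main results}

By a \emph{solution} we mean a function $f$ obtained by transporting $f_0\in L^1(TM)$ along the characteristics of \eqref{vlasov}, with $\phi$ continuous in time. Global solutions exist for all such data, by Schauder's theorem applied to the potential. Our results apply to every solution.

\begin{definition}
A \emph{steady state} is a finite non-negative measure on $TM$ that is invariant under the characteristic flow of its own potential. Given a solution $f$, let $\S(f)$ be the set of potentials $\phi_\infty$ of those steady states that are weak limits of averages of $f$ over intervals $[t_j,t_j+T_j]$, with $t_j\ge0$ and $T_j\to\infty$. Set
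$$d_k(t):=\|\partial_t\phi(t)\|_{C^k(M)}+\operatorname{dist}_{C^k(M)}\big(\phi(t),\S(f)\big).$$
We say that $f$ \emph{relaxes} if $\frac1T\int_0^Td_k(t)\,dt\to0$ as $T\to\infty$, for every $k$. We say that $f$ \emph{relaxes along a sequence} if this holds along some sequence $T\to\infty$.
\end{definition}

We begin with the classical kinetic energy. Fix $c_0>0$ and let $F(s)=c_0(1+s)^{-\alpha/2}$ for $s>-1$, so that the equilibrium $F(h)$ decays like $|p|^{-\alpha}$. The \emph{free energy density} relative to this equilibrium is
\begin{equation}\label{free}
G(f,h):=\int_{F^{-1}(f)}^h\big(f-F(s)\big)\,ds\ge0,\qquad F^{-1}(0):=\infty.
\end{equation}
It is comparable to $(1+h)(f-F(h))^2/(f+F(h))$.

\begin{theorem}\label{thm_classical}
Let $h=|p|^2/2$, $n\ge2$, and $n<\alpha<n+2$. Every solution of \eqref{vlasov} with $\int_{TM}G(f_0,h)\,dx\,dp<\infty$ relaxes.
\end{theorem}

For instance, $f_0$ may be any bounded non-negative function that agrees with $F(h)$ for large $|p|$. For $n=3$ and $\alpha=4$, the function $F(h)$ is, up to scaling, the Poisson equilibrium studied in \cite{IPWW24}. These equilibria have finite mass and infinite energy. With the relativistic kinetic energy we can treat finite energy data.

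\begin{theorem}\label{thm_relativistic}
Let $h=\langle p\rangle-1$ and $n\ge3$. Let $f$ be a solution of \eqref{vlasov} whose datum lies in the cone $\mathcal X:=\{f_0\ge0:\int\langle p\rangle f_0<\infty\}$.
\begin{enumerate}[label=(\roman*)]
\item There is a dense $G_\delta$ subset of $\mathcal X$, independent of $K$ and $\Phi$, such that $f$ relaxes whenever $f_0$ belongs to it.
\item If $f_0\ge c|p|^{-\alpha}$ for large $|p|$, with $c>0$ and $\alpha<n+\frac32$, then $f$ relaxes.
\item If $f_0>0$ almost everywhere outside a compact set, then $f$ relaxes along a sequence.
\end{enumerate}
\end{theorem}

The set in (i) is explicit, and it depends only on the distribution function of $f_0$; see \eqref{generic}. By (ii), any finite energy datum relaxes once an arbitrarily small power law tail is added to it. Part (iii) includes data with thermal tails.

We next identify the limit. Define the \emph{available energy}
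$$\mathcal A(f_0):=\frac12\int_M\phi(0)\rho(f_0)\,dx+\begin{cases}\int G(f_0,h)\,dx\,dp&\text{in the classical case},\\ \int h\,(f_0-f_0^*)\,dx\,dp&\text{in the relativistic case},\end{cases}$$
where $f_0^*$ is the rearrangement of $f_0$ as a non-increasing function of $|p|$, as in \cite{Ga63}.

\begin{theorem}\label{thm_damping}
Let $n\ge3$ and $\Phi=0$, and let $K$ be repulsive, that is, positive semidefinite. For every $\Theta>0$ there is $\e=\e(M,K,\Theta)>0$ such that $\S(f)\subset\{0\}$ whenever $f_0\le\Theta$ and $\mathcal A(f_0)\le\e$. For such data, in the setting of Theorem \ref{thm_classical} or of Theorem \ref{thm_relativistic}(i)--(ii),
$$\lim_{T\to\infty}\frac1T\int_0^T\|\phi(t)\|_{C^k(M)}\,dt=0\qquad\text{for every }k.$$
In the setting of Theorem \ref{thm_relativistic}(iii), this holds along a sequence.
\end{theorem}

This is a form of Landau damping in the energy space. The smoothness of $K$ enters the first two theorems only through a priori bounds on $\phi$, so we also obtain the following statement.

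\begin{corollary}\label{cor_poisson}
Theorems \ref{thm_classical} and \ref{thm_relativistic} hold for the attractive and the repulsive Vlasov--Poisson system on $M$, for every solution whose potential has bounded derivatives of all orders on $[0,\infty)\times M$. In particular, under any of their hypotheses on $f_0$, a smooth potential that is periodic or quasi-periodic in time is static.
\end{corollary}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item To our knowledge, these are the first relaxation theorems for a Vlasov system on a compact manifold that hold far from equilibrium. The travelling waves mentioned above show that Theorem \ref{thm_classical} has no analogue on a flat torus.
\item The results have limitations. The convergence holds for a set of times of density one, or upper density one in Theorem \ref{thm_relativistic}(iii), and we give no rate. Outside Theorem \ref{thm_damping}, we do not prove that a single steady state is selected. For the Coulomb kernel the result is conditional. We do not treat classical data of finite energy.
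\end{enumerate}
\end{remark}

\subsubsection{The method and previous work on Fermi acceleration}

The proof does not linearize \eqref{vlasov}. We treat $\Phi+\phi$ as a given bounded potential and use the fast particles as a probe. Their motion is close to the geodesic flow, so their energy performs an approximate random walk driven by $\partial_t\phi$. An injectivity theorem from integral geometry shows that this walk is non-degenerate unless $\partial_t\phi$ is small. In the classical case, the walk creates free energy in the tail of $F$. In the relativistic case, $|p|$ behaves like the modulus of a Brownian motion in $\R^n$, which is transient for $n\ge3$. In both cases, persistent oscillation contradicts a conservation law. Particles that become slow are discarded, so the dynamics at low energy is never analysed.

The acceleration mechanism goes back to Fermi \cite{Fe49}. Energy diffusion in driven chaotic systems was derived formally by Ott \cite{Ot79} and Jarzynski \cite{Ja93}. For prescribed time-dependent forcing, individual orbits with unbounded energy were constructed by Mather and in \cite{BT99,DLS00,GT08}. Acceleration in a random field is studied in \cite{DK09}. Our averaging argument belongs to the method of standard pairs of Dolgopyat \cite{Do05}; see also \cite{DL11}. The seminorms of Section \ref{sec_averaging} and the proof of Lemma \ref{lem_growth} are adapted from Gou\"ezel and Liverani \cite{GL06}, and Lemma \ref{lem_equi} is a version of the thickening argument of Margulis. Here the forcing is an arbitrary bounded function of time, with no recurrence or independence, and this allows us to apply the estimates to a self-consistent field.

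\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec_prelim}.} We record the conservation laws, and prove a coercivity estimate for correlations of the geodesic flow.
\item \textbf{Section \ref{sec_averaging}.} We prove a second order averaging formula for time-dependent perturbations of the geodesic flow.
\item \textbf{Section \ref{sec_classical}.} We show that $\partial_t\phi$ tends to zero on average in the classical case.
\item \textbf{Section \ref{sec_relativistic}.} We prove the corresponding statements in the relativistic case.
\item \textbf{Section \ref{sec_steady}.} We study the limiting steady states and conclude the proofs.
\end{itemize}

\section{Preliminaries}\label{sec_prelim}

In this section, we collect the facts about solutions and about the geodesic flow that are used later. We write
$$V:=\Phi+\phi,\qquad\psi:=\partial_tV=\partial_t\phi,$$
and we indicate time by a subscript. Both functions have mean zero on $M$. Implicit constants may depend on $M$, on fixed exponents, and on the bounds in Lemmas \ref{lem_rel_bounds} and \ref{lem_cl_bounds}. They are therefore unchanged by translations in time.

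\subsection{The conservation laws}

Since mass is conserved, $V_t$ is bounded in every $C^k(M)$, uniformly in $t$.

\begin{lemma}\label{lem_rel_bounds}
In the setting of Theorem \ref{thm_relativistic}, the quantity $\int hf+\int(\Phi+\frac12\phi)\rho$ is conserved. Moreover, $\sup_t\int\langle p\rangle f<\infty$, and all space-time derivatives of $V$ are bounded.
\end{lemma}

\begin{proof}
Along characteristics $\dot h=-\nabla_ph\cdot\nabla V$. The conservation law follows from the continuity equation and the symmetry of $K$, and it bounds $\int hf$. Next, write $\phi(t,x)$ as the integral against $f_0$ of $K(x,\cdot)$ evaluated along characteristics. Differentiating $j$ times in $t$ produces a polynomial in derivatives of $K$, of $\nabla_ph$, and of $V$, with at most $j-2$ time derivatives on $V$. The function $\nabla_ph$ and its derivatives are bounded, so the claim follows by induction.
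\end{proof}

\begin{lemma}\label{lem_cl_bounds}
In the setting of Theorem \ref{thm_classical}, the quantity $\int G(f,h)+\int(\Phi+\frac12\phi)\rho$ is conserved. Moreover, $\int G(f,h)$ and $\int\langle p\rangle|f-F(h)|$ are bounded in time, and $t\mapsto\psi_t$ is bounded and uniformly continuous in every $C^k(M)$.
\end{lemma}

\begin{proof}
By scaling, $G/((1+h)F(h))$ depends only on $f/F(h)$. This gives the comparison stated after \eqref{free}. Separating $f\ge2F$ from $f\le2F$, we obtain
\begin{equation}\label{moment}
\langle p\rangle^{1+\beta}|f-F|\lesssim G+\langle p\rangle^{2\beta}F,\qquad0\le\beta\le1.
\end{equation}
The last term is integrable if $2\beta<\alpha-n$. Along characteristics $\dot G=-(f-F)\,p\cdot\nabla V$, so \eqref{moment} and Gronwall's lemma show that $\int G$ stays finite. Testing the equation for $f-F$ with a cutoff in $|p|$ gives $\partial_t\rho+\operatorname{div}j=0$, where $j=\int p(f-F)\,dp$. The conservation law and the bound on $\int G$ follow.

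Finally, $\psi(t,x)=\int\nabla_{x'}K(x,x')\cdot j(t,x')\,dx'$. Cut off the integral defining $j$ smoothly at $|p|\sim R$. The truncated part of $\psi$ is Lipschitz in $t$ with constant $O(R^2)$. The remainder is $O(R^{-\beta})$ by \eqref{moment}, for some $\beta>0$.
\end{proof}

\subsection{The characteristic flow}

Let $g_\tau$ be the geodesic flow on the unit tangent bundle $SM$, let $X$ be its generator, and let $dz$ be the Liouville probability measure. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the product and norm of $L^2(SM,dz)$. Functions on $M$ are regarded as functions on $SM$.

Set $u=|p|$ and $z=(x,p/|p|)\in SM$. The characteristics satisfy
\begin{equation}\label{char}
\dot z=|\nabla_ph|\,X+u^{-1}W_t,\qquad\dot u=w_t:=-XV_t,
\end{equation}
where $W_t$ is the vertical vector field given by the component of $-\nabla V_t$ orthogonal to $p$. On each fibre, $W_t$ is the gradient of the first spherical harmonic $w_t$. Hence
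\begin{equation}\label{div}
\operatorname{div}W_t=-(n-1)w_t.
\end{equation}

\subsection{Correlations of the geodesic flow}

The geodesic flow is Anosov, with splitting $E^u\oplus E^s\oplus\R X$. Liverani \cite{Li04} proved that there is $\gamma>0$ such that
\begin{equation}\label{mixing}
|(a\circ g_\tau,b)|\lesssim e^{-\gamma|\tau|}\|a\|_{C^1}\|b\|_{C^1}\qquad\text{whenever }\int a\,dz=0.
\end{equation}
Below, $\gamma$ may decrease finitely many times. For $\omega\in\R$ and $a$ of mean zero, define
$$Q_\omega(a):=\int_\R e^{i\omega\tau}(a\circ g_\tau,a)\,d\tau=\lim_{T\to\infty}\frac1T\Big\|\int_0^Te^{i\omega\tau}a\circ g_\tau\,d\tau\Big\|^2\ge0.$$
Choose weights $m_k>0$ so small that the norm $\|a\|_*^2:=\sum_km_k\|a\|_{H^k(M)}^2$ satisfies $\sup_t\|\psi_t\|_*<\infty$.

\begin{lemma}\label{lem_coercive}
For all $\eta,\Omega>0$ there is $C$ such that
$$\|a\|^2\le C\,Q_\omega(a)+\eta\|a\|_*^2$$
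for all $|\omega|\le\Omega$ and all complex-valued $a\in C^\infty(M)$ of mean zero.
\end{lemma}

\begin{proof}
The unit ball of $\|\cdot\|_*$ is precompact in $C^\infty(M)$. If the lemma failed, there would be $\omega$ and a non-zero $a\in C^\infty(M)$ of mean zero with $Q_\omega(a)=0$. We argue as in \cite{Gu17}. By the Cauchy--Schwarz inequality for the form $Q_\omega$, the distributions
$$U_+=\int_0^\infty e^{i\omega\tau}a\circ g_\tau\,d\tau,\qquad U_-=-\int_{-\infty}^0e^{i\omega\tau}a\circ g_\tau\,d\tau$$
coincide. They are well defined by \eqref{mixing}, and $(X+i\omega)U_\pm=-a$. They are the values of the forward and backward resolvents of $X$ applied to a smooth function. By \cite[Proposition 3.3]{DZ16}, their wavefront sets lie in the annihilators of $E^s\oplus\R X$ and of $E^u\oplus\R X$, respectively. These meet only in the zero section, so $U:=U_+$ is smooth.

We now use two facts about closed negatively curved manifolds. Call a function on $SM$ of \emph{finite degree} if its expansion in spherical harmonics on the fibres is finite. First, if $U$ is smooth and $(X+i\omega)U$ has finite degree, then so does $U$. This is the finite degree theorem of \cite[Section 4]{GPSU16}, for the skew-Hermitian Higgs field $i\omega$. Second, there are no non-zero trace-free conformal Killing tensors of positive degree \cite{DS11}.

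Since $a$ has degree zero, the top component of $U$ is a conformal Killing tensor. Hence $U$ is a function on $M$. The degree one part of the equation then gives $dU=0$. Thus $a$ is constant, and so $a=0$, a contradiction.
\end{proof}

In the relativistic case, the diffusivity is only non-negative after integration in time. For a bounded interval $I$, set
$$D(t):=\int_0^\infty(w_{t-\tau},w_t\circ g_\tau)\,d\tau,\qquad\V_I:=\Big\|\int_I\psi_t\circ g_t\,dt\Big\|^2.$$

\begin{lemma}\label{lem_variance}
Suppose that all space-time derivatives of $V$ are bounded. Then $D$ is bounded, and for every $\eta>0$ there is $C_\eta$ such that, for all $I$,
$$\int_ID(t)\,dt=\frac12\V_I+O(1),\qquad\int_I\|\psi_t\|^2dt\le C_\eta(\V_I+1)+\eta|I|.$$
\end{lemma}

\begin{proof}
By \eqref{mixing}, $D$ is bounded and $2\int_ID=\|\int_Iw_t\circ g_t\,dt\|^2+O(1)$. We have $w_t\circ g_t=\psi_t\circ g_t-\partial_t(V_t\circ g_t)$. The boundary terms and their products with $\int_I\psi_t\circ g_t\,dt$ contribute $O(1)$, again by \eqref{mixing}. This proves the first identity.

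For the second, we may assume $|I|\ge2$. Multiply $\psi$ by a cutoff supported in $I$ and equal to one at distance at least one from its endpoints. Let $\hat\psi$ be the unitary Fourier transform in time of the product. By \eqref{mixing} and Plancherel's theorem,
$$\V_I=\int Q_\omega(\hat\psi(\omega))\,d\omega+O(1),\qquad\int\big(\|\hat\psi\|_*^2+\omega^2\|\hat\psi\|^2\big)\,d\omega\lesssim|I|.$$
Use Lemma \ref{lem_coercive} for $|\omega|\le\Omega$, and the last bound for $|\omega|>\Omega$, with $\Omega$ large.
\end{proof}

\section{Averaging for perturbations of the geodesic flow}\label{sec_averaging}

In this section, we work on $N=SM\times\R$, with points $(z,y)$. The variable $y$ will measure the energy. Fix a smooth function $v:\R\to[\frac12,2]$ with bounded derivatives. For a function $A$ on $N$, write
$$A_\tau(z,y):=A(g_{v(y)\tau}z,y),\qquad\overline A(y):=\int A(z,y)\,dz.$$
The flow of $v(y)X$ is called the \emph{reference flow}. The \emph{perturbed flow} is generated by $v(y)X+Y_s$, where the vector field $Y_s$ is continuous in the time $s$ and $\|Y_s\|_{C^6(N)}\le\e_0$.

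\subsection{Leaves and regular populations}

Let $E^{cs}=E^s\oplus\R X\oplus\R\partial_y$. A \emph{$\kappa$-leaf} is an immersed $(n-1)$-dimensional submanifold $\Sigma\subset N$ with two properties. Its tangent vectors $e^u+e^{cs}$ satisfy $|e^{cs}|\le\kappa|e^u|$, and its second fundamental form satisfies $|\nabla^j\II|\le\kappa$ for $j\le3$. A \emph{cutoff} is a smooth function $\chi(y)$ with $0\le\chi\le1$ whose $C^2$ norm is below a fixed constant.

\begin{lemma}\label{lem_leaves}
For every $\kappa\ge1$ there are $\kappa'$, $\e_0$ and $C$ with the following property. Let $\Sigma$ be a $\kappa$-leaf and $\varrho\in C_c^\infty(\Sigma)$. Transport the measure $\varrho\,d\mathrm{vol}_\Sigma$ by the perturbed flow, multiplying it by a cutoff at each integer time. Then at any later time it has the form $\varrho'd\mathrm{vol}_{\Sigma'}$, where $\Sigma'$ is a $\kappa'$-leaf and
$$\|\varrho'\|_{W^{q,1}(\Sigma')}\le C\|\varrho\|_{W^{q,1}(\Sigma)},\qquad q\le2.$$
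\end{lemma}

\begin{proof}
Let $\T$ be the flow map over a time interval of large integer length $\tau_0$. The reference flow expands $E^u$ exponentially, and its differential has norm $O(1+\tau_0)$ on $E^{cs}$. Take $\tau_0$ large and then $\e_0$ small. Then $\T$ preserves the cone of aperture $\kappa$, and expands the vectors in it by a factor $\Lambda$ that is exponentially large in $\tau_0$. Since $E^{cs}$ is uniformly transverse to $T\Sigma$, the map induced between the normal bundles of $\Sigma$ and $\T\Sigma$ has norm at most
\begin{equation}\label{normal}
\Lambda_0=C_\kappa(1+\tau_0).
\end{equation}
We may assume $\Lambda\ge2\Lambda_0\ge2$. The second fundamental forms are related by
$$\II'(d\T e,d\T e)=\big(d\T\,\II(e,e)+\nabla^2\T(e,e)\big)^\perp.$$
Differentiating gives $\sup|\nabla^j\II'|\le\Lambda_0\Lambda^{-2-j}\sup|\nabla^j\II|+C_j$, where $C_j$ depends on $\tau_0$ and on the bounds for derivatives of order less than $j$. By induction on $j$, these quantities stay bounded under iteration.

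The new density is $\varrho'=(\tilde\chi\varrho/J)\circ\T^{-1}$. Here $J$ is the Jacobian of $\T|_\Sigma$, and $\tilde\chi\in[0,1]$ is the product of the cutoffs along the orbit. Hence
$$\|\varrho'\|_{L^1}\le\|\varrho\|_{L^1},\qquad\|\nabla^q\varrho'\|_{L^1}\le\Lambda^{-q}\|\nabla^q\varrho\|_{L^1}+C\|\varrho\|_{W^{q-1,1}}\quad(q=1,2).$$
These bounds can be iterated. A final time interval of length less than $\tau_0$ only changes the constants.
\end{proof}

\begin{definition}
A \emph{regular population} is a family of measures $(\mu_s)_{s\ge0}$ on $N$ obtained as follows. We start from $\mu_0=dz\otimes\nu$, where $\nu$ is a probability measure on $\R$. We transport it by the perturbed flow, and multiply it by a cutoff at each positive integer time.
\end{definition}

Cover $SM$ by finitely many smooth foliation charts whose plaques are nearly tangent to $E^u$. A partition of unity then writes $\mu_0$ as a superposition of smooth densities on $\kappa$-leaves, for a fixed $\kappa$. We fix the corresponding $\e_0$. By Lemma \ref{lem_leaves}, every $\mu_s$ is a superposition of densities on $\kappa'$-leaves whose $W^{2,1}$ norms have uniformly bounded integral.

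\subsection{Estimates along the reference flow}

A differential operator of order $k$ along a leaf $\Sigma$ is an expression $\P A=\sum_{i\le k}\P_i\cdot\nabla^iA$, where $\P_i$ is a compactly supported section of $\mathrm{Sym}^iTN|_\Sigma$. For $k+q\le2$, define
$$[A]_{k,q}:=\sup\Big\{\Big|\int_\Sigma\P A\Big|:\ \Sigma\text{ a $\kappa$-leaf},\ \sum_{i\le k}\|\P_i\|_{W^{i+q,1}(\Sigma)}\le1\Big\}.$$
We omit $\kappa$ from the notation. In each inequality, its value on the right may be larger than on the left; it is enlarged only finitely many times. For every vector field $Z$ and regular population $\mu$, we have
\begin{equation}\label{basic}
[A]_{k,q}\lesssim\|A\|_{C^k},\qquad[ZA]_{k,q+1}\lesssim\|Z\|_{C^3}[A]_{k+1,q},\qquad|\mu_s(A)|\lesssim[A]_{0,2}\le[A]_{0,1}.
\end{equation}

\begin{lemma}\label{lem_growth}
For every $\theta>0$ and $k+q\le2$, we have $[A_\tau]_{k,q}\lesssim_\theta e^{\theta\tau}[A]_{k,q}$ for all $\tau\ge0$.
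\end{lemma}

\begin{proof}
For $k=0$ this follows from Lemma \ref{lem_leaves} with $Y=0$. Let $k\ge1$, and let $\P$ be a normalized operator along $\Sigma$. Denote by $\P^\perp$ the component of $\P_k$ in $\mathrm{Sym}^k(T\Sigma^\perp)$. Every other component of $\P_k$ contains a tangential derivative, which we integrate by parts. This gives
$$\int_\Sigma\P A_\tau=\int_\Sigma\P^\perp\cdot\nabla^kA_\tau+O([A_\tau]_{k-1,q}).$$
Let $\T$ be the time $\tau_0$ map of the reference flow, so that $A_\tau=A_{\tau-\tau_0}\circ\T$. Changing variables, the last integral becomes $\int_{\T\Sigma}\P'A_{\tau-\tau_0}$. The operator $\P'$ has order $k$ and norm at most $C(\tau_0)\|\P^\perp\|_{W^{k+q,1}}$. Since $\T^{-1}$ contracts $\T\Sigma$, the bound \eqref{normal} gives
$$\|\nabla^i\P'^\perp\|_{L^1}\le\Lambda_0^k\|\nabla^i\P^\perp\|_{L^1}+C(\tau_0)\sum_{l<i}\|\nabla^l\P^\perp\|_{L^1}.$$
So the map $\P^\perp\mapsto\P'^\perp$ has norm at most $2\Lambda_0^k$ for an equivalent norm on $W^{k+q,1}$, in which higher derivatives have small weights. All images of $\Sigma$ are $\kappa'$-leaves. Iterating, we find
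$$[A_\tau]_{k,q}\lesssim_{\tau_0}\sum_{j\le\tau/\tau_0}(2\Lambda_0^k)^j[A_{\tau-j\tau_0}]_{k-1,q}+(2\Lambda_0^k)^{\tau/\tau_0}[A]_{k,q}.$$
Since $\Lambda_0$ grows only linearly in $\tau_0$, we have $2\Lambda_0^k\le e^{\theta\tau_0/2}$ for large $\tau_0$. The lemma follows by induction on $k$.
\end{proof}

\begin{lemma}\label{lem_equi}
If $\overline A=0$, then $[A_\tau]_{0,1}\lesssim e^{-\gamma\tau}\|A\|_{C^1}$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
Choose vector fields $Z_1,\dots,Z_m$ that span $TN$, consisting of $\partial_y$ and of vector fields on $SM$. Let $\Xi_\xi$ be the composition of their flows for times $\xi_1,\dots,\xi_m$. For small $\xi$, the map $\Xi_\xi$ sends $\kappa$-leaves to $\kappa'$-leaves. Normalize $\|A\|_{C^1}=\|\varrho\|_{W^{1,1}(\Sigma)}=1$, and let $I(\xi)=\int_\Sigma\varrho\,A_\tau\circ\Xi_\xi$. By Lemma \ref{lem_growth},
$$|\nabla_\xi I|\lesssim[A_\tau]_{1,0}\lesssim e^{\theta\tau}.$$
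Average $I$ against a smooth bump function of width $d$. The result is $\int\mathsf m A_\tau\,dz\,dy$, where $\int\|\mathsf m(\cdot,y)\|_{C^1}dy\lesssim d^{-m-1}$. Applying \eqref{mixing} for each $y$, we obtain
$$|I(0)|\lesssim d\,e^{\theta\tau}+d^{-m-1}e^{-\gamma\tau/2}.$$
Take $d$ to be a small multiple of $e^{-\gamma\tau/(2m+4)}$, and $\theta=\gamma/(4m+8)$.
\end{proof}

\subsection{The averaging formula}

\begin{proposition}\label{prop_averaging}
There are constants $C_1,C_2$ such that the following holds for every $\theta>0$ and every small $\e$, with $L=C_1\log(1/\e)$. Let $\mu$ be a regular population, $s\ge C_2L$, and $O\subset\R$ an interval. During $[s-C_2L,s]$, assume that the cutoffs equal one on $O$, and that $Y$ has $C^6$ norm at most $\e$ on a neighbourhood of $SM\times O$ of fixed size. If $A$ is supported in $SM\times O$ and $\overline A=0$, then
$$\mu_s(A)=\int_0^L\mu_{s-\tau}\Big(\overline{Y_{s-\tau}A_\tau}\Big)\,d\tau+O_\theta\big(\e^{2-\theta}\|A\|_{C^2}\big).$$
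\end{proposition}

\begin{proof}
Normalize $\|A\|_{C^2}=1$. All test functions below are supported in $SM\times O$. They do not see the cutoffs, and we may use \eqref{basic} with $\|Y\|_{C^3}\lesssim\e$. Differentiating $\tau\mapsto\mu_{s-\tau}(A_\tau)$ gives Duhamel's formula
\begin{equation}\label{duhamel}
\mu_s(A)=\mu_{s-L}(A_L)+\int_0^L\mu_{s-\tau}(Y_{s-\tau}A_\tau)\,d\tau.
\end{equation}
By Lemma \ref{lem_equi}, the first term is $O(\e^2)$ if $C_1$ is large.

Fix $\tau\le L$ and set $B=Y_{s-\tau}A_\tau$. By \eqref{basic} and Lemma \ref{lem_growth},
$$[B]_{1,1}\lesssim\e[A_\tau]_{2,0}\lesssim\e e^{\theta L}.$$
In $\overline B$, we integrate the $z$ derivatives by parts, and we use $\partial_yA_\tau=(\partial_yA+v'\tau XA)_\tau$. This shows that $\|\overline B\|_{C^1}\lesssim\e L^2$. Therefore $B':=B-\overline B$ satisfies $[B']_{1,1}\lesssim\e e^{\theta L}$. It also satisfies the crude bound $\|B'\|_{C^1}\lesssim e^{CL}$, with $C$ independent of $\theta$.

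Apply \eqref{duhamel} to $B'$ at time $s-\tau$, with $L'=(C_2-1)L$ in place of $L$. Lemmas \ref{lem_equi} and \ref{lem_growth} give
$$|\mu_{s-\tau}(B')|\lesssim e^{CL-\gamma L'}+\int_0^{L'}\e\,[B'_\sigma]_{1,1}\,d\sigma\lesssim\e^2L'e^{\theta(L+L')},$$
if $C_2$ is large. Since $C_1$ and $C_2$ do not depend on $\theta$, we conclude by integrating in $\tau$ and decreasing $\theta$.
\end{proof}

We always take $C_1$ so large that $e^{-\gamma L/2}\le\e^2$. In the applications, $Y$ is small only on an interval of values of $y$. This interval contains a fixed neighbourhood of the supports of $\nu$ and of the cutoffs. We multiply $Y$ by a function of $y$ that equals one on a slightly smaller neighbourhood. Since $y$ changes by $O(\e_0)$ between consecutive cutoffs, this does not affect $\mu_s$. In particular, \emph{$\mu_s$ is bounded above by the image of $\mu_0$ under the true characteristic flow}.

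\section{The classical case}\label{sec_classical}

In this section, we work in the setting of Theorem \ref{thm_classical} and prove the following.

\begin{proposition}\label{prop_classical}
We have $\displaystyle\lim_{T\to\infty}\sup_{t_0}\frac1T\int_{t_0}^{t_0+T}\|\psi_t\|^2dt=0$.
\end{proposition}

\subsection{Diffusion of the particle energy}

Fix $0<\vartheta<(n+2-\alpha)/2$, so that $\vartheta<1$. We follow particles of speed comparable to a large number $r$, and we set $\ell=r^{2-\vartheta}$. The particle energy $H=u^2/2+V$ satisfies $\dot H=\psi$. Introduce
$$s=rt,\qquad y=H/r^2,\qquad v(y)=\sqrt{2y}\quad\text{for }\tfrac18\le y\le1.$$
By \eqref{char}, the characteristics form a perturbed flow, with
$$Y=\frac{u-\sqrt{2H}}{r}X+\frac1{ru}W+\frac{\psi}{r}\partial_H,\qquad u=\sqrt{2(H-V)}.$$
Here $\partial_H=r^{-2}\partial_y$, so $\|Y\|_{C^6}\lesssim r^{-2}$ for $\frac18\le y\le1$. Fix $H_0\in[\frac25r^2,\frac35r^2]$. Let $\mu$ be the regular population that starts from $dz$ on $\{H=H_0\}$, with all cutoffs equal to a fixed function that is supported in $[\frac14,\frac34]$ and equals one on $[\frac13,\frac23]$. We index $\mu$ by the original time $t$.

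\begin{lemma}\label{lem_cl_diffusion}
Let $\Psi_0\in C_c^\infty(\R)$ and $\Psi(H)=\Psi_0((H-H_0)/\ell)$. Then, for $0\le T\le r\ell^2$,
$$\mu_T(\Psi)=\Psi_0(0)+\frac12\int_0^TQ_0(\psi_t)\,\mu_t\Big(\frac{\Psi''}{\sqrt{2H}}\Big)dt+o(1)$$
as $r\to\infty$, uniformly in $T$, in $H_0$, and under time translations of $V$.
\end{lemma}

\begin{proof}
We have $\frac d{dt}\mu_t(\Psi)=\mu_t(A)$, where $A=\Psi'(H)\psi_t$ satisfies $\overline A=0$ and $\|A\|_{C^2}\lesssim\ell^{-1}r^{2\vartheta}$. Call a quantity \emph{negligible} if it is $o(r^{-1}\ell^{-2})$. The initial interval $t\lesssim r^{-1}\log r$ contributes $o(1)$. For later times we apply Proposition \ref{prop_averaging} with $\e\sim r^{-2}$. Its error is $O(\ell^{-1}r^{2\vartheta-4+2\theta})$, which is negligible if $2\theta<1-\vartheta$.

Let $t'=t-\tau/r$ and $a^\tau=\psi_t\circ g_{v(y)\tau}$, so that $A_\tau=\Psi'a^\tau$. At fixed $H$ we have $Xu=w/u$ and $Wu=0$. By \eqref{div}, the $z$ component of $Y$ has divergence $-(n-2)w/(ru)$. Also $\partial_Ha^\tau=O(\tau r^{-2})$. Hence, for $\tau\le L$,
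$$\overline{YA_\tau}=\frac{n-2}r\,\Psi'\,\Big(\frac{w_{t'}}u,a^\tau\Big)+\frac1r\,\Psi''\,(\psi_{t'},a^\tau)+O\Big(\frac L{r^3\ell}\Big).$$
The last term is negligible after integration in $\tau$. The energy changes by $O(L/r)$ during $[t',t]$, so replacing $\mu_{t'}$ by $\mu_t$ causes a negligible error. So does replacing $w_{t'}/u$ by $w_t/\sqrt{2H}$, because $V$ is Lipschitz in time. By \eqref{mixing} and the uniform continuity of $\psi$,
$$\int_0^L(w_t,a^\tau)\,d\tau=-\frac{(V_t,\psi_t)}{v}+O(r^{-4}),\qquad\int_0^L(\psi_{t'},a^\tau)\,d\tau=\frac{Q_0(\psi_t)}{2v}+o(1).$$
In the first identity we used $(w_t,a^\tau)=v^{-1}\partial_\tau(V_t,a^\tau)$. Since $rv=\sqrt{2H}$, we arrive at
$$\frac d{dt}\mu_t(\Psi)=\frac12Q_0(\psi_t)\,\mu_t\Big(\frac{\Psi''}{\sqrt{2H}}\Big)-\frac{n-2}4\,\mu_t\Big(\frac{\Psi'}H\Big)\frac d{dt}\|V_t\|^2+o\Big(\frac1{r\ell^2}\Big).$$
Integrate the middle term by parts in $t$. The boundary terms are $O(r^{-2}\ell^{-1})$, and $\frac d{dt}\mu_t(\Psi'/H)=O(r^{-2}\ell^{-2})$ is negligible.
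\end{proof}

\subsection{Proof of Proposition \ref{prop_classical}}

Let $T=\sigma r\ell^2$, where $\sigma>0$ is a small constant chosen below. Fix $\eta>0$. We show that, for large $r$, no interval of length $T$ satisfies
\begin{equation}\label{noisy_cl}
\frac1T\int_{t_0}^{t_0+T}\|\psi_t\|^2dt\ge\eta.
\end{equation}
This suffices, since $T$ takes all large values. Suppose that \eqref{noisy_cl} holds, and translate time so that $t_0=0$. By Lemma \ref{lem_coercive}, we have $\int_0^TQ_0(\psi_t)\,dt\gtrsim_\eta T$.

First apply Lemma \ref{lem_cl_diffusion} with a function $0\le\Psi_0\le1$ supported in $[-1,1]$, with $\Psi_0(0)=1$. This gives
$$\mu_t(\{|H-H_0|\le\ell\})\ge1-C\sigma-o(1),\qquad0\le t\le T.$$
Next apply it with a function $\Psi_0\ge0$ supported in $[-2,2]$, with $\Psi_0(\xi)=\xi^2$ on $[-1,1]$. If $\sigma$ is small, the previous bound shows that $\mu_t(\Psi''/\sqrt{2H})\gtrsim r^{-1}\ell^{-2}$ on $[0,T]$. Since $Q_0\ge0$, we get $\mu_T(\Psi)\gtrsim_\eta1$. Hence there is $c=c(\eta)>0$ such that
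$$c\ell\le|H(T)-H_0|\le2\ell$$
for a set of initial points $z$ of measure at least $c$.

The Liouville measure of $TM$ is a constant multiple of $u^{n-2}dz\,dH$. We let $H_0$ vary and recall that $H-h$ is bounded. We obtain a set of initial conditions of volume $\gtrsim_\eta r^n$ on which the kinetic energies $h_0$, $h_T$ at times $0$ and $T$ satisfy
$$h_0\sim h_T\sim r^2,\qquad|h_T-h_0|\gtrsim_\eta\ell.$$
Now $G\ge0$ and $\partial_h^2G=|F'(h)|$, and $f$ is constant along characteristics. On this set, therefore,
$$G(f,h_0)+G(f,h_T)\gtrsim r^{-\alpha-2}|h_T-h_0|^2.$$
By Liouville's theorem and Lemma \ref{lem_cl_bounds},
$$r^{n+2-\alpha-2\vartheta}=r^{n-\alpha-2}\ell^2\lesssim_\eta\sup_t\int G(f(t),h)<\infty.$$
The exponent is positive, so this is false for large $r$.\qed

\section{The relativistic case}\label{sec_relativistic}

In this section, we work in the setting of Theorem \ref{thm_relativistic}. The generic set will be
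\begin{equation}\label{generic}
\mathcal G:=\Big\{f_0\in\mathcal X:\ |\{f_0>\lambda\}|>\lambda^{-n/\alpha_*}\text{ for arbitrarily small }\lambda>0\Big\},
\end{equation}
where $\alpha_*=n+1+\frac1{40n}$ and $|\cdot|$ is the Liouville measure. For fixed $\lambda$ the condition is open in $L^1$, so $\mathcal G$ is a $G_\delta$ set. It is dense, since it contains $f_0+c\langle p\rangle^{-\alpha}$ for all $f_0\in\mathcal X$, $c>0$ and $n+1<\alpha<\alpha_*$.

\begin{proposition}\label{prop_relativistic}
The average $\frac1T\int_0^T\|\psi_t\|^2dt$ tends to zero as $T\to\infty$ if $f_0\in\mathcal G$, or if $f_0$ satisfies the hypothesis of Theorem \ref{thm_relativistic}(ii). Under the hypothesis of Theorem \ref{thm_relativistic}(iii), its lower limit is zero.
\end{proposition}

\subsection{Diffusion of the momentum}

We take $s=t$, $y=\log u$ and $v\equiv1$. By \eqref{char}, the characteristics form a perturbed flow, with
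$$Y=\Big(\frac u{\sqrt{1+u^2}}-1\Big)X+\frac1uW+w\,\partial_u.$$
Here $\partial_u=u^{-1}\partial_y$, so $\|Y\|_{C^6}\lesssim1/P$ on $\{u\ge P\}$. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. We use the cutoffs $\chi(u/P_0)$, and we call $P_0$ the \emph{threshold}. Thresholds are always large, and may vary in time. We denote the radial Laplacian of $\R^n$ by $\L=\partial_u^2+\frac{n-1}u\partial_u$.

\begin{lemma}\label{lem_rel_diffusion}
Let $\delta<1$. Let $\mu$ be a regular population with threshold $P_0$ during $(t_0,t]$, where $t-t_0\ge C\log P_0$. Let $\Psi(u)$ be supported in $\{u\ge2P_0\}$, with $(u\partial_u)^j\Psi=O(1)$ for $j\le5$. Then
$$\frac d{dt}\mu_t(\Psi)=D(t)\,\mu_t(\L\Psi)+O(P_0^{-2-\delta}).$$
In particular, this derivative is $O(P_0^{-2})$.
\end{lemma}

\begin{proof}
The derivative equals $\mu_t(A)$, where $A=\Psi'w_t$ satisfies $\overline A=0$ and $\|A\|_{C^2}\lesssim1/P_0$. By \eqref{div} and $\operatorname{div}X=0$,
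$$\overline{Y_{t-\tau}A_\tau}=(w_{t-\tau},w_t\circ g_\tau)\,\L\Psi.$$
Apply Proposition \ref{prop_averaging} with $\e\sim1/P_0$ and $\theta=1-\delta$. To conclude, use \eqref{mixing} and the bound $|\mu_{t-\tau}(\L\Psi)-\mu_t(\L\Psi)|\lesssim\tau P_0^{-3}$, which follows from $\dot u=O(1)$.
\end{proof}

\subsection{Acceleration of the fast particles}

The next result is the central estimate of this section. Its proof imitates the transience of Brownian motion, and this is where $n\ge3$ is used. We write $|\mu|$ for the total mass of $\mu$.

\begin{proposition}\label{prop_acceleration}
Fix $b,\delta\in(0,1)$ and $\eta>0$, and let $P_0$ be sufficiently large. Let $t_0$ and $T$ be integers with $P_0^2\le T\le P_0^{2+\delta}$ and
\begin{equation}\label{noisy_rel}
\frac1T\int_{t_0}^{t_0+T}\|\psi_t\|^2dt\ge\eta.
\end{equation}
Let $\mu$ be a regular population with threshold $P_0$ during $(t_0,t_0+T]$, such that $\mu_{t_0}$ is supported in $\{u\ge P\}$, where $P\ge P_0$. Then there is an integer $t'\in(t_0,t_0+T]$ such that, for all $R\ge3P_0$,
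\begin{equation}\label{loss}
|\mu_{t_0}|-\mu_{t'}(\{u\ge R\})\lesssim_\eta\Big(\frac{P_0}P\Big)^b+\frac T{P_0^{2+\delta}}+\frac{R^{2+b}}{P_0^b\,T}.
\end{equation}
\end{proposition}

\begin{proof}
Define $\Psi_0$ by $\Psi_0(0)=0$ and $\Psi_0'(\xi)=c_b\,\chi(\xi-1)\xi^{-1-b}$, with $c_b$ chosen so that $\Psi_0(\infty)=1$. Then $\Psi_0=0$ on $[0,2]$ and $1-\Psi_0\lesssim\xi^{-b}$. Since $b<n-2$, we have $\L\Psi_0\ge0$, and $\L\Psi_0\gtrsim\xi^{-2-b}$ for $\xi\ge3$. Set
$$\Psi(u)=\Psi_0(u/P_0),\qquad m(t)=\mu_t(\L\Psi)\ge0.$$

Let $t_1=t_0+\lceil C\log P_0\rceil$. During $[t_0,t_1]$, the quantity $\mu_t(\Psi)$ changes by $O(P_0^{-1}\log P_0)$, which is $O(TP_0^{-2-\delta})$. Split $[t_1,t_0+T]$ into intervals $I_j=[t_j,t_{j+1}]$ with integer endpoints and lengths in $[P_0,3P_0]$. We have $m=O(P_0^{-2})$. Lemma \ref{lem_rel_diffusion}, applied to $P_0^2\L\Psi$, shows that $m$ varies by $O(P_0^{-3})$ on each $I_j$. Applying the same lemma to $\Psi$, together with Lemma \ref{lem_variance}, we obtain
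$$\mu_{t_{j+1}}(\Psi)-\mu_{t_j}(\Psi)=\frac12m(t_j)\V_{I_j}+O(|I_j|P_0^{-2-\delta}).$$
The main terms are non-negative, and $0\le\mu_t(\Psi)\le1$. Summing gives
\begin{equation}\label{two}
\sum_jm(t_j)\V_{I_j}\lesssim1,\qquad|\mu_{t_0}|-\mu_{t_j}(\Psi)\lesssim\Big(\frac{P_0}P\Big)^b+\frac T{P_0^{2+\delta}}\quad\text{for every }j.
\end{equation}

By \eqref{noisy_rel} and Lemma \ref{lem_variance}, we have $\sum_j\V_{I_j}\gtrsim_\eta T$ when $P_0$ is large. Hence some $t'=t_j$ satisfies $m(t')\lesssim_\eta1/T$. The lower bound on $\L\Psi_0$ then yields
$$\mu_{t'}(\{3P_0\le u<R\})\lesssim_\eta\frac{R^{2+b}}{P_0^b\,T}.$$
Finally, $|\mu_{t'}|\le|\mu_{t_0}|$, and $\Psi\le\Psi_0(3)<1$ on $\{u<3P_0\}$. Therefore
$$(1-\Psi_0(3))\big(|\mu_{t_0}|-\mu_{t'}(\{u\ge3P_0\})\big)\le|\mu_{t_0}|-\mu_{t'}(\Psi).$$
Together with \eqref{two}, the last two bounds give \eqref{loss}.
\end{proof}

We will use the following choice of parameters twice. For large $P$, take
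\begin{equation}\label{parameters}
b=\tfrac12,\qquad\delta=\tfrac9{10},\qquad P_0=P^{9/10},\qquad T=\lceil P^{5/2}\rceil,\qquad R=P^{11/10}.
\end{equation}
The three terms in \eqref{loss} are then of order $P^{-1/20}$, $P^{-11/100}$ and $P^{-1/5}$. So the loss is $O_\eta(P^{-1/20})$.

\subsection{Proof of Proposition \ref{prop_relativistic}}

Let $E=\sup_t\int|p|f$, which is finite by Lemma \ref{lem_rel_bounds}. The normalized Liouville measure on a shell $\{P\le u\le P'\}$ has the form $dz\otimes\nu$, so it can be used to start a regular population. Fix $\eta>0$.

\textbf{Generic data.} Let $\lambda$ be a small number as in \eqref{generic}, and set $S=\lambda^{-1/\alpha_*}$. Choose $U\subset\{f_0>\lambda\}$ with $|U|=S^n$, and let $U_t$ be its image under the flow. Then $|U_t|=S^n$ and $\int_{U_t}|p|\le ES^{\alpha_*}$. With $P'=4ES^{\alpha_*-n}$, we get
\begin{equation}\label{confined}
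|U_t\cap\{u>P'\}|\le\tfrac14S^n\qquad\text{for all }t.
\end{equation}
Let $P=cS$, with $c$ so small that $|\{u<P\}|\le\frac14S^n$. At every time, at least half of $U_t$ lies in the shell $\{P\le u\le P'\}$. This shell has volume $O(S^{n+1/40})$.

Take the parameters \eqref{parameters}, and suppose that \eqref{noisy_rel} holds for some integer $t_0$. Start a regular population from the shell at time $t_0$. By Proposition \ref{prop_acceleration}, there is a time $t'$ at which all points of the shell, except for a volume $O_\eta(S^{n+1/40-1/20})=o(S^n)$, lie in $\{u\ge P^{11/10}\}$. Since $P^{11/10}>P'$ for large $S$, this contradicts \eqref{confined}. So the average of $\|\psi_t\|^2$ is less than $\eta$ on every interval $[t_0,t_0+T]$ with integer endpoints. Tiling $[0,\infty)$ by such intervals proves the claim.

\textbf{Power law tails.} Choose $0<\delta'<\delta<1$ and $b>0$ so that
$$\beta:=\frac{2+\delta'+b}{2+b}>\alpha-n.$$
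This is possible because $\alpha-n<\frac32$. Suppose that \eqref{noisy_rel} holds with $t_0=0$ for arbitrarily large integers $T$. Define $P_0$ by $T=P_0^{2+\delta'}$, and set $P=C_*P_0$ and $R=c_*P_0^\beta$. If $C_*$ is large and $c_*$ is small, then \eqref{loss} bounds the loss by $\frac12$ for large $T$. So half of the shell $\{P\le u\le2P\}$ lies in $\{u\ge R\}$ at time $t'$. The lower bound on $f_0$ gives
$$E\gtrsim P^{n-\alpha}R\gtrsim P_0^{\beta+n-\alpha}\to\infty,$$
a contradiction.

\textbf{Positive data.} Suppose that $\frac1T\int_0^T\|\psi_t\|^2dt\ge2\eta$ for all large $T$. Let $P_1$ be large, and set
$$P_{k+1}=\tfrac12P_k^{11/10},\qquad T_k=\lceil P_k^{5/2}\rceil.$$
Start a regular population from the shell $\{P_1\le u\le2P_1\}$ at time $t_1=0$. We construct inductively integer times $t_k\le\sum_{i<k}T_i$, and the thresholds up to time $t_k$, so that $\mu_{t_k}$ is supported in $\{u\ge P_k\}$.

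If $P_1$ is large, then $t_k/T_k$ is small, uniformly in $k$. As $\psi$ is bounded, \eqref{noisy_rel} holds on $[t_k,t_k+T_k]$. Apply Proposition \ref{prop_acceleration} with the parameters \eqref{parameters} for $P=P_k$, and let $t_{k+1}$ be the resulting time. At time $t_{k+1}$, we use the threshold $P_{k+1}=R/2$ instead of $P_0$. This does not change the mass in $\{u\ge R\}$, and it gives the required support. Thus
$$|\mu_{t_{k+1}}|\ge|\mu_{t_k}|-C_\eta P_k^{-1/20}.$$
For large $P_1$, it follows that $|\mu_{t_k}|\ge\frac12$ for all $k$.

Hence, for every $k$, a subset of the initial shell of relative measure at least $\frac12$ lies in $\{u\ge P_k\}$ at time $t_k$. Since $f_0>0$ almost everywhere on this shell, its integral over such a subset is bounded below by a constant $c>0$ independent of $k$. Therefore $E\ge cP_k\to\infty$, a contradiction.\qed

\section{The limiting steady states}\label{sec_steady}

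In this section, we pass from the decay of $\partial_t\phi$ to relaxation, and we show that small repulsive steady states have no field.

\subsection{Approach to the steady states}

\begin{lemma}\label{lem_compact}
In the setting of Theorem \ref{thm_classical} or \ref{thm_relativistic}, for every $k$ and $\e>0$ there is an integer $j$ such that, for all $t\ge0$,
$$\int_t^{t+j}\|\psi_{t'}\|^2dt'\le j^{-2}\quad\Longrightarrow\quad d_k(t)\le\e.$$
\end{lemma}

\begin{proof}
Otherwise there are times $t_j$ at which the hypothesis holds and $d_k(t_j)>\e$. On $[t_j,t_j+j]$, the potential differs from $\phi(t_j)$ by at most $j^{-1/2}$ in $L^2$. By Lemmas \ref{lem_rel_bounds} and \ref{lem_cl_bounds}, we have $\psi_{t_j}\to0$ in $C^\infty(M)$. Along a subsequence, $\phi$ converges in $C^\infty(M)$ to some $\phi_\infty$, uniformly on these intervals.

By the same lemmas, the averages of $f$ over these intervals are tight. A further subsequence converges weakly to a measure $f_\infty$, whose potential is $\phi_\infty$. Test \eqref{vlasov} against a function in $C_c^\infty(TM)$ and average over $[t_j,t_j+j]$. In the limit, we find that $f_\infty$ is invariant under the flow of $h+\Phi+\phi_\infty$. Thus $\phi_\infty\in\S(f)$ and $d_k(t_j)\to0$, a contradiction.
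\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_classical} and \ref{thm_relativistic}]
By Propositions \ref{prop_classical} and \ref{prop_relativistic}, the hypothesis of Lemma \ref{lem_compact} holds at some time. So $\S(f)$ is non-empty and $d_k$ is bounded. The lemma then gives $d_k(t)\le\e+Cj^2\int_t^{t+j}\|\psi\|^2$ for all $t\ge0$. Therefore
$$\frac1T\int_0^Td_k\,dt\le\e+\frac{Cj^3}T\int_0^{T+j}\|\psi_t\|^2dt,$$
and we apply the two propositions again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_poisson}]
Extend $V$ to negative times with bounded derivatives. The bounds on $V$ in Lemmas \ref{lem_rel_bounds} and \ref{lem_cl_bounds} now hold by assumption. The conservation laws are unchanged, and $\int\phi\rho=\pm\int|\nabla\phi|^2$ is bounded. In Lemma \ref{lem_compact}, the Poisson equation passes to the limit in the sense of distributions. The rest of the argument, applied for $t\ge0$, does not involve $K$. If $\phi$ is quasi-periodic and not static, then the time average of $\|\psi_t\|^2$ has a positive limit, and this is excluded.
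\end{proof}

\subsection{A gap for repulsive steady states}

The following lemma uses that the density of an isotropic steady state decreases as the potential increases. This observation appears in the study of three-dimensional BGK modes \cite{NB05}.

\begin{lemma}\label{lem_gap}
Let $n\ge3$ and $\Phi=0$, and let $K$ be positive semidefinite. For every $\Theta>0$ there is $c_\Theta>0$ such that the potential of any steady state $f_\infty\le\Theta$ satisfies either $\phi_\infty=0$ or $\|\phi_\infty\|_{C^2}\ge c_\Theta$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(f_\infty)$ and $\sigma=\|\phi_\infty\|_{C^2}$, and suppose that $0<\sigma\le1$. Apply the Cauchy--Schwarz inequality for the form defined by $K$ to $\rho$ and to derivatives of Dirac masses. This gives
\begin{equation}\label{field}
\sigma^2\lesssim\int\phi_\infty\rho\,dx.
\end{equation}

Let $H=h+\phi_\infty$. By the Maupertuis principle, the orbits on $\{H=e\}$ are reparametrized geodesics of the metric obtained by multiplying that of $M$ by $|p|^2$. This factor equals $2(e-\phi_\infty)$ in the classical case, and $(e-\phi_\infty)(e-\phi_\infty+2)$ in the relativistic case. If $e\ge C_0\sigma$ with $C_0$ large, its logarithm is $C^2$-close to a constant. The new metric is then negatively curved, so the flow on $\{H=e\}$ is ergodic \cite{An67}. Hence $f_\infty=\Gamma(H)$ almost everywhere on $\{H\ge C_0\sigma\}$, for some function $\Gamma\ge0$.

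Let $\omega(e)=\frac d{de}|\{p\in\R^n:h(p)\le e\}|$, which is non-decreasing. Then
$$\rho(x)=\rho_1(\phi_\infty(x))+\rho_2(x),\qquad\rho_1(\xi):=\int_{C_0\sigma}^\infty\Gamma(e)\,\omega(e-\xi)\,de,$$
where $\rho_1$ is non-increasing. The term $\rho_2$ comes from $\{H<C_0\sigma\}$, so $0\le\rho_2\lesssim\Theta\sigma^{n/2}$. Since $\phi_\infty$ has mean zero,
$$\int\phi_\infty\,\rho_1(\phi_\infty)\,dx=\int\phi_\infty\big(\rho_1(\phi_\infty)-\rho_1(0)\big)\,dx\le0.$$
Now \eqref{field} gives $\sigma^2\lesssim\Theta\sigma^{1+n/2}$. As $n\ge3$, this bounds $\sigma$ from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_damping}]
In the classical case, $G\ge0$. In the relativistic case, $f(t)$ is equimeasurable with $f_0$, so $\int hf(t)\ge\int hf_0^*$. In both cases, the conservation law gives $\frac12\int\phi\rho\le\mathcal A(f_0)$ for all times. As in \eqref{field}, it follows that $\sup_t\|\phi(t)\|_{C^2}^2\lesssim\mathcal A(f_0)$. Every element of $\S(f)$ satisfies the same bound, and it is the potential of a steady state bounded by $\Theta$. If $\e$ is small, Lemma \ref{lem_gap} gives $\S(f)\subset\{0\}$. The remaining statements follow from Theorems \ref{thm_classical} and \ref{thm_relativistic}.
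\end{proof}

\end{document}
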